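\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage[small]{caption}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\outcome}{\mathbf{o}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\wow}{\mathrm{wow}}
\newcommand{\logss}{\log^{**}}
\newcommand{\bid}{\mathrm{bid}}
\newcommand{\offer}{\mathrm{offer}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\allowdisplaybreaks

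\title{\bf Core Stability in Online Temporal Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider temporal voting with approval ballots when each decision must be made before later ballots are known. Core axioms for temporal elections were introduced for the offline setting, while the guarantees known for online rules concern weaker notions, such as proportional justified representation. We determine how well the weak core can be approximated online: over $\ell$ rounds, the optimal factor is $\Theta(\logss\ell)$, where $\logss$ counts how often $\log^*$ must be applied to reach~$1$. The upper bound is attained by a deterministic polynomial-time rule that does not know $\ell$. It holds on every interval of rounds simultaneously, and it is an absolute constant for groups containing at most an $O(1/\logss\ell)$ fraction of the voters. The lower bound holds even for randomized rules that know $\ell$. Weak full justified representation, in contrast, admits an online constant-factor approximation.
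\end{abstract}

\section{Introduction}
\emph{Core stability} asks that no group of voters can do better, for each of its members, by using its proportional share of the decisions. It implies the standard justified representation axioms of multiwinner voting \citep{aziz2017}, and it was only recently shown to be satisfiable in that setting \citep{becker2026}.

Many collective decisions, however, are made one after another. A platform fills a daily recommendation slot, or a shared assistant answers a stream of requests on behalf of a community. Such settings are modeled by \emph{temporal voting}, in which one candidate is selected per round and ballots may change between rounds. Often neither the future ballots nor the number of rounds is known, and past decisions cannot be revised. The voting rule must then be \emph{online}.

\citet{phillips2025} brought the core to temporal voting. In their \emph{weak core} (wCore), a group has a valid objection if \emph{any} proportional share of the rounds would let it make all of its members better off. In their \emph{Core}, the group may first restrict attention to a set of rounds of its choice. They study the offline setting, and leave open whether these axioms can always be satisfied there. To our knowledge, no core guarantee has been established for an online rule. We therefore ask how much core stability survives when the future is unknown.

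\subsection{Our Contributions}
We relax the axioms in the usual way, by dividing each group's share of the rounds by a factor $\alpha$. A standard argument for Proportional Approval Voting (PAV) gives $\alpha=O(\log\ell)$ online, and logarithmic factors are unavoidable in closely related online problems. We show that for the weak core the right answer is far smaller, but is not a constant.

In Section~\ref{sec:upper}, we introduce the Recent Deposits Rule, which is deterministic, online, and runs in polynomial time. It achieves $\alpha=O(\logss\ell)$, and a constant $\alpha$ for all groups of size $O(n/\logss\ell)$, where $n$ is the number of voters. These guarantees hold for the \emph{interval core} (iCore), a strengthening of wCore in which a group may restrict attention to any period of consecutive rounds.

In Section~\ref{sec:lower}, we prove a matching lower bound of $\Omega(\logss\ell)$ for wCore. It applies to randomized rules that know $\ell$. It also applies if a deviation must multiply every member's satisfaction by a large factor.

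Finally, in Section~\ref{sec:fjr}, we show that weak full justified representation (wFJR), the axiom directly below wCore in the hierarchy of \citet{phillips2025}, can be approximated online within a constant factor.

Table~\ref{tab:results} summarizes the results. They have two limitations. For Core, where the set of rounds is arbitrary, we do not close the gap between $\logss\ell$ and $\log\ell$. Also, our constants are large, so the improvement over the logarithmic bound is asymptotic. Proofs not given in the main text appear in the appendix.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Axiom & Achievable online & Necessary online\\
\midrule
wFJR & $32$ (Proposition~\ref{prop:fjr}) & \\
wCore, iCore & $O(\logss\ell)$ (Theorem~\ref{thm:upper}) & $\Omega(\logss\ell)$ (Theorem~\ref{thm:lower})\\
Core & $O(\log\ell)$ (Proposition~\ref{prop:pav}) & $\Omega(\logss\ell)$ (Theorem~\ref{thm:lower})\\
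\bottomrule
\end{tabular}
\caption{Approximation factors $\alpha$ for elections with $\ell$ rounds.}
\label{tab:results}
\end{table}

\subsection{Related Work}
Online temporal rules were introduced under the name of perpetual voting \citep{lackner2020,lackner2023}, and \citet{bulteau2021} adapted justified representation to this model. \citet{chandak2024} showed that the sequential Phragm\'en rule, which is online, satisfies proportional justified representation. The rules for which they prove stronger guarantees need to know the number of rounds or all the ballots. \citet{borodin2026} study strategyproofness and asymptotic proportionality of online rules. Offline, full justified representation (FJR) is always satisfiable \citep{masarik2024,phillips2025}, and can be achieved in polynomial time \citep{teh2026}.

Approximating the core by shrinking a group's entitlement follows \citet{jiang2020}. \citet{fain2018} and \citet{mavrov2023} give offline approximations of other core notions under feasibility constraints. The closest online result is due to \citet{banerjee2023}, who obtain tight logarithmic bounds for proportional fairness when divisible public goods arrive online under a global budget. Their benchmark may depend on a few favorable rounds. A wCore objection has to work in every set of rounds of the right size, and our upper bound exploits this difference.

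Our rules borrow virtual money from Phragm\'en's rule and the Method of Equal Shares \citep{peters2020}, and bids that fall inversely with satisfaction from PAV. Spreading a budget over geometric scales, and defeating a buyer by improving offers that stop at a random time, are ideas from one-way trading \citep{elyaniv2001}.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$. A \emph{temporal election} $E=(C,N,\ell,A)$ has a set of candidates $C$, a set $N$ of $n$ voters, and $\ell$ rounds. In round $r$, voter $i$ approves a possibly empty set $a_{i,r}\subseteq C$. An \emph{outcome} is a sequence $\outcome\in C^\ell$. For $R\subseteq[\ell]$ and a \emph{suboutcome} $\outcome_R\in C^R$, the \emph{satisfaction} of $i$ is $\sat_i(\outcome_R)=|\{r\in R:o_r\in a_{i,r}\}|$. We write $u_i(r)=\sat_i(\outcome_{[r-1]})$ for her satisfaction before round $r$. A rule is \emph{online} if $o_r$ depends only on $C$, $N$, the ballots of rounds $1,\dots,r$ and, for a randomized rule, its random bits.

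Let $\tow(0)=\wow(0)=1$, $\tow(k+1)=2^{\tow(k)}$, and $\wow(k+1)=\tow(\wow(k))$. Then
\[
\log^*x=\min\{k:\tow(k)\ge x\},\qquad \logss x=\min\{k:\wow(k)\ge x\}.
\]
For instance, $\wow(3)=65536$, and $\wow(4)$ is a tower of $65536$ twos.

\subsection*{Proportionality Axioms}
Groups of voters are always non-empty. It is convenient to make the number of rounds that a group controls explicit.

\begin{definition}
Given an outcome $\outcome$, a set $T\subseteq[\ell]$, and an integer $0\le q\le|T|$, a group $S\subseteq N$ \emph{$q$-blocks $\outcome$ on $T$} if for every $R\subseteq T$ with $|R|=q$ there is an $\outcome'_R\in C^R$ such that $\sat_i(\outcome'_R)>\sat_i(\outcome)$ for all $i\in S$.
\end{definition}

No group $0$-blocks, and blocking only becomes easier as $q$ grows.

\begin{definition}\label{def:core}
Let $\alpha\ge1$, and suppose that no group $S$ $\floor{|T|\cdot|S|/(\alpha n)}$-blocks $\outcome$ on $T$. If this holds
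\begin{itemize}[leftmargin=0.3in,itemsep=0pt]
\item for every $T\subseteq[\ell]$, then $\outcome$ provides \emph{$\alpha$-Core};
\item for every interval $T\subseteq[\ell]$, then $\outcome$ provides \emph{$\alpha$-iCore};
\item for $T=[\ell]$, then $\outcome$ provides \emph{$\alpha$-wCore}.
\end{itemize}
\end{definition}

For $\alpha=1$, Core and wCore are the axioms of \citet{phillips2025}. Clearly, $\alpha$-Core $\implies$ $\alpha$-iCore $\implies$ $\alpha$-wCore.

\section{Interval Core Stability}\label{sec:upper}
The natural first attempt is \emph{greedy PAV}, which in round $r$ selects a candidate $c$ maximizing $\sum_{i:\,c\in a_{i,r}}1/(u_i(r)+1)$. The usual averaging argument for PAV gives the following baseline.

\begin{proposition}\label{prop:pav}
Greedy PAV provides $\alpha$-Core for every $\alpha>1+\frac12+\dots+\frac1\ell$.
\end{proposition}

The logarithm arises because a voter's weights add up to a constant each time her satisfaction doubles. Our rule instead gives each voter an income, and limits how quickly she can spend it.

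The \emph{level} of voter $i$ in round $r$ is $\lambda_i(r)=\floor{\log_2(u_i(r)+1)}$. Thus, she stays at level $\lambda$ until she has approved $2^\lambda$ further winners. Let
\[
w(x)=\frac{1}{(x+1)(x+2)},\qquad\text{so that}\qquad\sum_{x\ge0}w(x)=1 .
\]
In each round $s$, every voter makes a deposit of $1/(2n)$. A fraction $w(x)$ of this deposit is set aside for level $\lambda_i(s)+x$, and is divided equally among the winners she approves at that level. Accordingly, for $t\le s\le r$ we define
\[
\offer_i(s,r)=\frac{w(\lambda_i(r)-\lambda_i(s))}{2n\cdot2^{\lambda_i(r)}},
\qquad
\bid_i(t,r)=\sum_{s=t}^{r}\offer_i(s,r).
\]

\begin{definition}
A candidate $c$ is \emph{$t$-affordable} in round $r\ge t$ if $\sum_{i:\,c\in a_{i,r}}\bid_i(t,r)\ge1$.
\end{definition}

The \emph{Recent Deposits Rule} (RDR, Algorithm~\ref{alg:rdr}) prefers the candidate who can be bought with the most recent money. This prevents old savings from taking over a short interval. The bids are determined by past satisfactions, so RDR is online and runs in polynomial time.

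\begin{algorithm}[t]
\caption{Recent Deposits Rule, round $r$}\label{alg:rdr}
\begin{algorithmic}[1]
\IF{some candidate is $t$-affordable for some $t\in[r]$}
\STATE let $t$ be the largest such index, and let $o_r$ be a $t$-affordable candidate
\ELSE
\STATE let $o_r$ be an arbitrary candidate
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $\outcome$ be an output of RDR, let $T\subseteq[\ell]$ be an interval of $L\ge1$ rounds, and let $z=\max(8,\logss L)$. No group $S$ $q$-blocks $\outcome$ on $T$ if
\[
q\le\min\left(\frac{|S|\cdot L}{100\,n},\ \frac{L}{20000\,z}\right).
\]
In particular, $\outcome$ provides $\alpha$-iCore for $\alpha=20000\max(8,\logss\ell)$, and the factor $100$ suffices for groups with $|S|\le n/(200z)$.
\end{theorem}

We first show that many rounds of $T$ have no affordable candidate. Write $T=\{t_1,\dots,t_2\}$, and call $r\in T$ \emph{free} if no candidate is $t_1$-affordable in round $r$.

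\begin{lemma}\label{lem:free}
At least $L/2$ rounds of $T$ are free.
\end{lemma}
\begin{proof}
If $r\in T$ is not free, then $o_r$ is $t$-affordable for some $t\ge t_1$, and hence $t_1$-affordable. So the number of such rounds is at most
\[
\sum_{r\in T}\ \sum_{i:\,o_r\in a_{i,r}}\bid_i(t_1,r)
=\sum_{i\in N}\ \sum_{s\in T}\ \sum_{\substack{s\le r\le t_2\\ o_r\in a_{i,r}}}\offer_i(s,r).
\]
For each $\lambda$, at most $2^\lambda$ rounds $r$ satisfy both $o_r\in a_{i,r}$ and $\lambda_i(r)=\lambda$. The innermost sum is therefore at most $\frac1{2n}\sum_{x\ge0}w(x)=\frac1{2n}$, and the total is at most $L/2$.
\end{proof}

A group cannot deviate in a set of free rounds throughout which its members' bids are high. The difficulty is that a voter's bid dips after she climbs many levels quickly, and a deviation may serve her exactly during these dips. We must choose the rounds so as to avoid the dips of enough members.

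The next lemma does this. In it, $x_i(r)$ stands for the number of levels that $i$ has still to climb, and $V_i(r)$ for her bid, scaled by her final satisfaction. A voter with large $x_i(r)$ has a very large scaled bid between dips, so it is enough to avoid her dips with small probability.

\begin{lemma}\label{lem:select}
Let $z\ge8$ and $g\ge1$ be integers, $M=300z$, and $f=Mg$. For each $i$ in a finite non-empty set $S$, let $x_i(1)\ge\dots\ge x_i(f)\ge0$ be integers with $x_i(1)\le\wow(z)$ and $2^{x_i(1)}\le3f$, and let
\[
V_i(r)=2^{x_i(r)}\sum_{s=1}^{r}w\bigl(x_i(s)-x_i(r)\bigr).
\]
Then there is a set $R\subseteq[f]$ with $|R|\ge g/16$ and $\sum_{i\in S}\min_{r\in R}V_i(r)\ge\frac{3}{64}|S|f$.
\end{lemma}
\begin{proof}
\emph{Zones.} We partition the non-negative integers into intervals called zones. Each $x<8z$ forms a \emph{shallow} zone by itself. To define the others, let $z_0=z$ and $z_{j+1}=2^{z_j-3}$, and let \emph{band} $j$ consist of the integers in $[8z_j,8z_{j+1})=[8z_j,2^{z_j})$. Put $j_0=0$, $Z_k=z_{j_k}$, and $j_{k+1}=j_k+Z_k$. The $k$-th \emph{deep} zone is the union of the $Z_k$ bands $j_k,\dots,j_{k+1}-1$. Its smallest element is $8Z_k$.

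We have $z_j-6\ge1$ and $z_{j+1}-6\ge2^{z_j-6}$, so $z_{j+d}\ge\tow(d)$ for all $j$ and $d$. Hence $Z_{k+1}\ge\tow(Z_k)$, and $Z_k\ge\wow(k)$ by induction. As $x_i(1)\le\wow(z)$, only the deep zones $0,\dots,z-1$ occur. So at most $9z$ zones occur in total.

\smallskip
\emph{Choosing a block.} Split $[f]$ into $M$ blocks of $g$ consecutive indices. A block is \emph{good} for $i$ if
\begin{itemize}[leftmargin=0.4in,itemsep=0pt]
\item[(a)] $x_i$ stays in a single zone on the block, and
\item[(b)] if this is a shallow zone $\{x\}$, then for every $r$ in the block at least $2^{-x}f/4$ indices $s\le r$ have $x_i(s)=x$.
\end{itemize}
Since $x_i$ is monotone, at most $9z$ blocks violate (a). A block that violates (b) for the value $x$ starts among the first $2^{-x}f/4$ indices with this value, so there are at most $2^{-x}M/4+1$ such blocks. Summing over $x<8z$, at most $M/2+17z\le9M/16$ blocks are not good for $i$. Hence some block $B$ is good for at least $7|S|/16$ members of $S$. We distinguish two cases.

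\smallskip
\emph{Case 1: at least $3|S|/8$ of these members are in shallow zones on $B$.} For such a member and every $r\in B$, condition (b) gives $V_i(r)\ge2^x\cdot w(0)\cdot2^{-x}f/4=f/8$. So we can take $R=B$.

\smallskip
\emph{Case 2: at least $|S|/16$ of these members are in deep zones on $B$.} Then there are an index $k$ and a set $S'\subseteq S$ with $|S'|\ge|S|/(16z)$ whose members stay in deep zone $k$ throughout $B$. Let $Z=Z_k\ge z$. As $S'\ne\varnothing$, we have $2^{8Z}\le3f\le900Zg$, which implies $g\ge8Z$. Let $\tau=\floor{g/(8Z)}\ge g/(16Z)$, and split the first $8Z\tau$ indices of $B$ into $8Z$ \emph{cells} of $\tau$ consecutive indices.

A cell other than the first is \emph{clean} for $i\in S'$ if $x_i$ stays in a single band on this cell and the preceding one. On $B$, the sequence $x_i$ changes band at most $Z-1$ times, and each change spoils at most two cells. So at least $6Z+1$ of the last $8Z-1$ cells are clean for $i$.

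Let $r$ lie in a clean cell, with $x_i(r)$ in band $j$. Each of the $\tau$ indices $s$ of the preceding cell has $x_i(s)-x_i(r)+2\le2^{z_j}$. Therefore
\[
V_i(r)\ge2^{8z_j}\cdot\tau\cdot2^{-2z_j}\ge2^{6Z}\tau .
\]

Now let $R$ be the union of $Z$ cells, chosen uniformly at random among the last $8Z-1$. Then $|R|=Z\tau\ge g/16$. For each $i\in S'$, all chosen cells are clean with probability at least
\[
\prod_{d=0}^{Z-1}\frac{6Z+1-d}{8Z-1-d}\ge\left(\frac58\right)^{Z}\ge2^{-Z}.
\]
Since $\tau\ge f/(4800zZ)$ and $8\le z\le Z$, some choice of $R$ satisfies
\[
\sum_{i\in S}\min_{r\in R}V_i(r)\ \ge\ |S'|\cdot2^{5Z}\tau\ \ge\ \frac{2^{5Z}}{76800\,Z^3}\,|S|f\ \ge\ |S|f. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $q\ge1$, so $L\ge20000z$. Let $M=300z$, $g=\floor{L/(2M)}$, and $f=Mg$. Then $L/2\ge f\ge L/2-M\ge0.48L$. By Lemma~\ref{lem:free}, $T$ contains free rounds $r_1<\dots<r_f$.

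For $i\in S$, let $J_i=\lambda_i(t_2+1)$ and $x_i(k)=J_i-\lambda_i(r_k)$. These sequences are non-negative and non-increasing. Writing $\lambda=\lambda_i(r_1)$, we have
\[
2^{J_i}\le u_i(r_1)+1+L\le2^{\lambda+1}-1+L\le2^{\lambda}(L+1).
\]
Thus $2^{x_i(1)}\le L+1\le3f$ and $x_i(1)\le L\le\wow(z)$, so Lemma~\ref{lem:select} applies. Moreover, keeping only the deposits made in rounds $r_1,\dots,r_k$ shows that
\[
2^{J_i}\cdot\bid_i(t_1,r_k)\ge\frac{V_i(k)}{2n}.
\]
Lemma~\ref{lem:select} provides at least $g/16=f/(4800z)\ge q$ indices. Let $R$ consist of $q$ of the corresponding rounds. Passing to a subset can only increase a minimum, so
\begin{equation}\label{eq:certificate}
\sum_{i\in S}2^{J_i}\min_{r\in R}\bid_i(t_1,r)\ \ge\ \frac{3|S|f}{128n}\ \ge\ \frac{|S|L}{100n}\ \ge\ q .
\end{equation}

Suppose that some $\outcome'_R$ is strictly preferred to $\outcome$ by every $i\in S$. Then $\sat_i(\outcome'_R)\ge u_i(t_2+1)+1\ge2^{J_i}$. Since all rounds in $R$ are free,
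\[
q\ >\ \sum_{r\in R}\ \sum_{i\in S:\,o'_r\in a_{i,r}}\bid_i(t_1,r)\ \ge\ \sum_{i\in S}2^{J_i}\min_{r\in R}\bid_i(t_1,r),
\]
which contradicts \eqref{eq:certificate}.
\end{proof}

\section{Weak Core Stability}\label{sec:lower}
One might suspect that the factor $\logss\ell$ is an artifact of the zones in Lemma~\ref{lem:select}. We now show that no online rule can avoid it, even for $T=[\ell]$.

\begin{theorem}\label{thm:lower}
Let $M\ge6$ and $\ell\ge\wow(3M+1)$ be integers. For every randomized online rule, even one that knows $\ell$, there is an election with $\ell$ rounds and $n=\ell^3$ voters in which the output $\outcome$ fails $(M/6)$-wCore with probability at least $4/5$.

More precisely, with this probability there is a group $S$ with $|S|\ge n/2$ such that every set $R$ of at least $\floor{3\ell/M}$ rounds admits a suboutcome with $\sat_i(\outcome'_R)>M\cdot(\sat_i(\outcome)+1)$ for all $i\in S$.
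\end{theorem}

We construct a random election in which serving a voter has a price that varies over time. Each voter has occasional \emph{bursts}, during which her price keeps halving until a random stopping time. The rule cannot tell when a burst has peaked, so it spends almost all of its capacity at bad prices. In hindsight, almost every voter has many peaks in any large set of rounds $R$. The rare voters whose peaks are missed by $R$ can be served later, at their ordinary prices.

\paragraph{Parameters.}
Time is divided into $M$ \emph{eras}, and era $j$ is divided into $d_j$ \emph{phases}. Let $\kappa=33M$. Going backwards from $Y_M=\kappa$, we set $d_j=16MY_j$ and obtain $Y_{j-1}$ from $Y_j$ by $d_j$ applications of the map $y\mapsto y+4^y$.

Number the phases $1,\dots,P$ chronologically, and let $y_P=\kappa$, $K_m=4^{y_m}$, and $y_{m-1}=y_m+K_m$. Then $y_m=Y_j$ when $m$ is the last phase of era $j$, and
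\begin{equation}\label{eq:y}
y_m=\kappa+\sum_{m'>m}K_{m'}\qquad(0\le m\le P).
\end{equation}
Let $h=4My_0$, $D_0=4Mh\,2^{y_0}\prod_{j=1}^M d_j$, and $\ell_0=M(M+1)D_0$.

\begin{lemma}\label{lem:size}
It holds that $\ell_0\le\wow(3M+1)$.
\end{lemma}

Each era consists of $D=D_0\floor{\ell/(MD_0)}$ rounds. Since $\ell\ge\ell_0$, fewer than $D$ rounds remain after the last era, and in these rounds nobody approves anything. The phases of an era have equal length, and each is divided into $h$ \emph{slots} of equal length. Finally, let $\pi=D/(16M)$.

\paragraph{Prices and ballots.}
The following random choices are independent across voters and phases; we omit the voter's index. For phase $m$, draw a \emph{burst length} $G_m\in[K_m]$ with
\[
\Pr[G_m=g]=2^{-y_m}(1-2^{-y_m})^{g-1}\qquad(1\le g<K_m),
\]
placing the remaining probability on $K_m$. Independently, draw a starting slot uniformly from the first $h-K_m+1$ slots of the phase. The voter's \emph{burst} consists of the $G_m$ consecutive slots that begin there. The last of them is her \emph{peak}.

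Let $B_m=G_1+\dots+G_m$, with $B_0=0$. The voter's price in a round $r$ of phase $m$ is
\[
p(r)=\begin{cases}
\pi\cdot2^{-(B_{m-1}+y_m+g)}&\text{if $r$ lies in the $g$-th slot of her burst,}\\
\pi\cdot2^{-B_{m-1}}&\text{otherwise,}
\end{cases}
\]
and her \emph{target} is $v=2^{B_P+\kappa}$. Since $G_m\le K_m$, equation \eqref{eq:y} gives $2^\kappa\le v\le2^{y_0}$ and
\begin{equation}\label{eq:prices}
v\cdot p(r)\le\pi\ \text{ if $r$ lies in a peak},\qquad
v\cdot p(r)\le\pi\,2^{y_{m-1}}\ \text{ for every $r$ in phase $m$}.
\end{equation}

The candidates are the subsets of $N$. In a round $r$ that belongs to an era, voter $i$ approves $c\subseteq N$ if and only if $i\in c$ and $\sum_{i'\in c}p_{i'}(r)\le n$.

\medskip
We first show that, in hindsight, a small share of the rounds suffices to meet all targets.

\begin{lemma}\label{lem:hindsight}
With probability at least $9/10$, every set $R$ of at least $3D$ rounds admits a suboutcome $\outcome'_R$ with $\sat_i(\outcome'_R)\ge v_i$ for all $i\in N$.
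\end{lemma}
\begin{proof}
Fix $R$. At least $2D$ of its rounds belong to eras. The eras that contain fewer than $D/M$ of them account for fewer than $D$ rounds in total. So there are two eras $j<j'$ that each contain at least $D/M$ rounds of $R$.

Fix a voter, and let $X$ be the number of rounds of $R$ that lie in her peaks in era $j$. In phase $m$, each slot is her peak with probability at most $1/(h-K_m+1)\le2/h$. For the slots numbered $K_m,\dots,h-K_m+1$, this probability is exactly $1/(h-K_m+1)\ge1/h$. The other slots form at most a $2K_m/h\le1/(2M)$ fraction of the phase. Hence $\Ex[X]\ge D/(2Mh)$.

A slot of era $j$ has $Q=D/(hd_j)$ rounds. So $X/Q$ is a sum of independent $[0,1]$-valued variables, one per phase, with total mean at least $d_j/(2M)=8Y_j$. The Chernoff bound gives
\[
\Pr\left[X<\frac{D}{4Mh}\right]\le e^{-Y_j}.
\]

We now assign to the voter a set $U\subseteq R$ of $v$ rounds, using fresh randomness. If $X\ge D/(4Mh)$, we choose $U$ uniformly among the $X$ rounds above. Otherwise, we choose it uniformly among the rounds of $R$ in era $j'$. Both choices are possible, since $v\le2^{y_0}\le D/(4Mh)$.

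For a round $r\in R$ in era $j$, the first bound in \eqref{eq:prices} yields
\[
\Ex\bigl[p(r)\ind[r\in U]\bigr]\le\frac2h\cdot\frac{4Mh}{D}\cdot\pi=\frac12 .
\]
A round $r\in R$ in era $j'$ lies in a phase $m$ with $y_{m-1}\le Y_j$, so the second bound yields
\[
\Ex\bigl[p(r)\ind[r\in U]\bigr]\le e^{-Y_j}\cdot\frac MD\cdot\pi\,2^{Y_j}\le\frac1{16}.
\]
No other rounds are assigned.

Make these assignments independently for all voters, and let $o'_r=\{i:r\in U_i\}$. The total price of $o'_r$ is a sum of $n$ independent variables in $[0,\pi]$, with mean at most $n/2$. As $\pi\le\ell/16$ and $n=\ell^3$, Hoeffding's inequality shows that it exceeds $n$ with probability at most $e^{-n/(2\pi^2)}\le e^{-128\ell}$.

There are at most $\ell2^\ell$ pairs $(R,r)$. So with probability at least $9/10$, all these total prices are at most $n$. In that case, for every $R$, each voter $i$ approves $o'_r$ in all $v_i$ rounds of $U_i$.
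\end{proof}

In contrast, an online rule leaves most voters far below their targets, although it controls all the rounds.

\begin{lemma}\label{lem:online}
With probability at least $9/10$, at least $n/2$ voters have $\sat_i(\outcome)<v_i/(2M)$.
\end{lemma}
\begin{proof}
Call a voter \emph{typical} if $G_m<K_m$ for all $m$. We have $\Pr[G_m=K_m]=(1-2^{-y_m})^{4^{y_m}-1}\le2^{-y_m}$, and the $y_m$ are distinct integers that are at least $\kappa$. So a voter is atypical with probability at most $2^{1-\kappa}$.

Fix a voter $i$ and a round $r$ of phase $m$, and let $W_{i,r}=\ind[o_r\in a_{i,r}]$. We claim that
\begin{equation}\label{eq:online}
\Ex\left[\ind[i\text{ is typical}]\cdot\frac{W_{i,r}}{v_i}\right]\le\frac{2^{1-\kappa}}{\pi}\,\Ex\bigl[W_{i,r}\,p_i(r)\bigr].
\end{equation}
Condition on the rule's random bits, on all random choices of the other voters, on those of $i$ before phase $m$, and on her starting slot in phase $m$. Condition also on whether $r$ lies in her burst.

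If $r$ does not lie in her burst, then $1/v_i\le2^{-\kappa}p_i(r)/\pi$, because $B_{m-1}\le B_P$. So the claimed inequality holds pointwise.

Otherwise, $r$ lies in the $g$-th slot of her burst for a known $g$, and all we know about $G_m$ is that $G_m\ge g$. All prices up to round $r$ are now determined. Since the rule is online, so are $W_{i,r}$ and $p_i(r)$. From $B_P\ge B_{m-1}+G_m$ we get
\[
\frac1{v_i}\le\frac{p_i(r)}{\pi}\cdot2^{y_m-\kappa}\cdot2^{-(G_m-g)}.
\]
Conditionally on $G_m\ge g$, each value below $K_m$ has probability at most $2^{-y_m}$. Hence
\[
\Ex\bigl[\ind[G_m<K_m]\,2^{-(G_m-g)}\ \big|\ G_m\ge g\bigr]\le2^{1-y_m},
\]
and \eqref{eq:online} follows.

In each of the $MD=16M^2\pi$ rounds of the eras, the voters who approve the winner have total price at most $n$. Summing \eqref{eq:online} over $i$ and $r$ therefore gives
\[
\sum_{i\in N}\Ex\left[\ind[i\text{ is typical}]\cdot\frac{\sat_i(\outcome)}{v_i}\right]\le32M^2\,2^{-\kappa}n .
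\]
By Markov's inequality, the expected number of voters with $\sat_i(\outcome)\ge v_i/(2M)$, typical or not, is at most $(64M^3+2)2^{-\kappa}n\le n/20$. A second application of Markov's inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The conclusions of Lemmas~\ref{lem:hindsight} and~\ref{lem:online} hold together with probability at least $4/5$. By averaging, this is also true for some fixed election, with the probability taken over the rule's random bits only.

Let $S$ consist of the voters with $\sat_i(\outcome)<v_i/(2M)$. Since $v_i\ge2^\kappa\ge2M$, each $i\in S$ has $v_i>M(\sat_i(\outcome)+1)$. As $\floor{3\ell/M}\ge3D$, Lemma~\ref{lem:hindsight} gives the second statement. The first follows because $\floor{6\ell|S|/(Mn)}\ge\floor{3\ell/M}$.
\end{proof}

For large $\ell$, we may take $M=\floor{(\logss\ell-2)/3}$. Together with Theorem~\ref{thm:upper}, this gives our main result.

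\begin{corollary}
The best factor $\alpha$ for which an online rule can guarantee $\alpha$-wCore in all elections with $\ell$ rounds is $\Theta(\logss\ell)$. The same holds for $\alpha$-iCore.
\end{corollary}

\section{Full Justified Representation}\label{sec:fjr}
In the proof of Theorem~\ref{thm:lower}, different members of the blocking group have different targets. FJR \citep{peters2021} only considers deviations with a common target. The following definition is that of \citet{phillips2025} when $\alpha=1$.

\begin{definition}
An outcome $\outcome$ provides \emph{$\alpha$-wFJR} if for every group $S$ there is a set $R$ of $\floor{\ell\cdot|S|/(\alpha n)}$ rounds such that $\max_{i\in S}\sat_i(\outcome)\ge\min_{i\in S}\sat_i(\outcome'_R)$ for every $\outcome'_R\in C^R$.
\end{definition}

For this axiom, it suffices to restart a variant of the Method of Equal Shares whenever the number of rounds doubles.

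\begin{proposition}\label{prop:fjr}
There is a deterministic polynomial-time online rule that provides $32$-wFJR.
\end{proposition}

Thus, the two adjacent axioms wFJR and wCore are separated online: the first can be approximated within a constant factor, and the second cannot.

\section{Conclusion}
We have shown that the optimal online approximation of the weak core is $\Theta(\logss\ell)$, and that a polynomial-time rule attains it on all intervals of rounds at once. The requirement that an objection work in \emph{every} proportional set of rounds drives both bounds. It lets the analysis of RDR avoid the rounds in which bids dip, and it forces the lower-bound construction to nest phases within eras.

The main remaining question is the optimal online factor for Core, which lies between $\logss\ell$ and $\log\ell$. It would also be useful to find a rule with constants small enough for practice, and to determine whether the lower bound persists when there are few candidates.

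\appendix

\section{Omitted Proof from Section~\ref{sec:upper}}
\begin{proof}[Proof of Proposition~\ref{prop:pav}]
Let $H=\sum_{k=1}^{\ell}1/k$, and let $\gamma_r$ be the maximum attained by greedy PAV in round $r$. Each voter contributes at most $H$ to these values over all rounds, so $\sum_r\gamma_r\le nH$.

Fix $S$ and $T$ with $q=\floor{|T|\cdot|S|/(\alpha n)}\ge1$, and let $R$ consist of $q$ rounds of $T$ with the smallest values $\gamma_r$. Then $\sum_{r\in R}\gamma_r\le qnH/|T|<|S|$. If every $i\in S$ strictly preferred some $\outcome'_R$ to $\outcome$, the greedy choice would give
\[
\sum_{r\in R}\gamma_r\ge\sum_{i\in S}\frac{\sat_i(\outcome'_R)}{\sat_i(\outcome)+1}\ge|S|,
\]
a contradiction.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:lower}}
\begin{proof}[Proof of Lemma~\ref{lem:size}]
For $y\ge3$ we have $y+4^y\le2^{2^y}$. So one application of the map $y\mapsto y+4^y$ turns a bound of $\tow(k)$ into a bound of $\tow(k+2)$. Since $33M\le Y_j\le\tow(Y_j)$, it follows that
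\[
Y_{j-1}\le\tow(Y_j+32MY_j)\le\tow(Y_j^2)\le\tow(\tow(Y_j)).
\]
As $Y_M=33M\le\wow(M)$, we obtain $y_0=Y_0\le\wow(3M)$. Each application of the map increases its argument by at least $1$, so $d_j\le y_0$ for all $j$. Using also $33M\le y_0$, we conclude that
\[
\ell_0=16M^3(M+1)\,y_0\,2^{y_0}\prod_{j=1}^Md_j\le y_0^{\,y_0+5}\,2^{y_0}\le2^{2^{y_0}}\le\tow(y_0)\le\wow(3M+1).\qedhere
\]
\end{proof}

\section{Omitted Proof from Section~\ref{sec:fjr}}
\begin{proof}[Proof of Proposition~\ref{prop:fjr}]
For each power of two $L$, the rounds $L,\dots,2L-1$ form an \emph{epoch}. At its start, every voter's budget is reset to $b=L/(2n)$. For $\beta\in[L]$, a voter is \emph{$\beta$-solvent} if she has at least $b/(2\beta)$ left. A candidate is \emph{$\beta$-supported} if at least $2\beta/b$ voters who are $\beta$-solvent approve this candidate.

In each round, the rule finds the largest $\beta$ for which there is a $\beta$-supported candidate, and selects such a candidate. The $\beta$-solvent voters who approve the candidate share a cost of $1$ equally, so each pays at most $b/(2\beta)$. If there is no such $\beta$, the rule selects an arbitrary candidate at no cost. At most $nb=L/2$ rounds of the epoch are paid for.

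Fix a group $S$, and let $q=\floor{\ell|S|/(32n)}$ and $\beta=1+\max_{i\in S}\sat_i(\outcome)$. We need a set of $q$ rounds in which no suboutcome gives every member of $S$ satisfaction at least $\beta$. Any set will do if $\beta>q$, so assume that $\beta\le q$.

The last complete epoch has length $L>\ell/4$, so $q\le|S|b/4\le L/8$. Call a round of this epoch \emph{low} if no candidate is $\beta'$-supported in it for any $\beta'\in\{\beta,\dots,L\}$. Every round that is not low is paid for, so there are at least $L/2\ge q$ low rounds. Let $R$ consist of the first $q$ of them.

The payments in $R$ total at most $q\le|S|b/4$. Hence at least $|S|/2$ members of $S$ pay at most $b/2$ in $R$. Each of them pays at most $(\beta-1)b/(2\beta)$ in the rounds of the epoch that are not low, and is therefore $\beta$-solvent in every round of $R$.

If some $\outcome'_R$ gave each of these members satisfaction at least $\beta$, then in some round $r\in R$ at least $|S|\beta/(2q)\ge2\beta/b$ of them would approve $o'_r$. This candidate would be $\beta$-supported, contradicting the fact that $r$ is low.
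\end{proof}

\end{document}
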